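# A short proof of well-posedness for parabolic equations driven by Hölder paths of exponent larger than 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Gao, Garrido-Atienza and Schmalfuß proved that $du=Au\,dt+G(u)\,d\omega$, with $\omega$ Hölder continuous of exponent larger than $1/2$, has a unique global mild solution in a weighted Hölder space for every initial value in the state space. They also showed that the solutions form a random dynamical system. We give a short elementary proof. One dyadic Riemann sum and one integration by parts yield a Volterra-type inequality, under which the Picard iterates converge on the whole time interval at once.

## 1. The theorem

Let $U,V$ be Banach spaces. Vector and operator norms are written $|\cdot|$. We assume:

- $S$ is an analytic $C_0$-semigroup on $V$, with generator $A$.
- $F:V\to V$ is Lipschitz.
- $G:V\to\mathcal L(U,V)$ is Fréchet differentiable. Its derivative $DG$ is bounded on $V$ and Lipschitz on bounded sets.

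Fix $1/2<\beta<\beta'<1$ and an auxiliary exponent $\gamma\in(\beta,\beta')$. Let $\Omega$ be the set of locally $\beta'$-Hölder paths $\omega:\mathbb R\to U$ with $\omega(0)=0$, with the topology of locally uniform convergence. Put $\theta_\tau\omega=\omega(\tau+\cdot)-\omega(\tau)$.

Given $T>0$, write $[\omega]_\sigma$ for the $\sigma$-Hölder seminorm on $[0,T]$. For a continuous function $u$ on $[0,T]$ with values in a Banach space, set
$$
\|u\|_t=\sup_{0\le r\le t}|u(r)|+\sup_{0<q<r\le t}q^\beta\,\frac{|u(r)-u(q)|}{(r-q)^\beta},\qquad 0\le t\le T.
$$
The space $C^{\beta,\sim}$ consists of those $u$ with $\|u\|_T<\infty$. It is complete, because Cauchy sequences converge uniformly and the norm is lower semicontinuous under uniform convergence.

We study the equation
$$
u(t)=S(t)x+\int_0^tS(t-r)F(u(r))\,dr+\int_0^tS(t-r)G(u(r))\,d\omega(r).\tag{1}
$$
Section 3 constructs the last integral as a limit of ordinary integrals. Section 6 proves that it equals the fractional integral of Zähle [15] used in [1].

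**Theorem.**

1. *For every $T>0$, $x\in V$ and $\omega\in\Omega$, equation (1) has exactly one solution $u\in C^{\beta,\sim}([0,T];V)$.*
2. *If $u,\tilde u$ are the solutions for $(x,\omega)$ and $(\tilde x,\tilde\omega)$, and $|x|,|\tilde x|,[\omega]_\gamma,[\tilde\omega]_\gamma\le\rho$, then*
$$\|u-\tilde u\|_T\le C_\rho\big(|x-\tilde x|+[\omega-\tilde\omega]_\gamma\big).$$
3. *The map $\varphi(t,\omega,x)=u(t)$ is continuous in $x$ and is a cocycle:*
$$\varphi(0,\omega,x)=x,\qquad \varphi(\tau+t,\omega,x)=\varphi(t,\theta_\tau\omega,\varphi(\tau,\omega,x)).$$
*If $S(t)$ is compact for all $t>0$, then $\varphi(t,\omega,\cdot)$ is a compact map for all $t>0$.*
4. *If $U$ and $V$ are separable, then $\varphi$ is $\mathcal B(\mathbb R_+)\otimes\mathcal B(\Omega)\otimes\mathcal B(V)$-measurable.*

In [1], $U=V$ is a separable Hilbert space and $-A$ is positive and self-adjoint with compact inverse. Thus $S$ is analytic and compact. There $G$ is a $C^2$ map into the Hilbert–Schmidt operators with bounded first and second derivatives. This implies our hypothesis, since the Hilbert–Schmidt norm dominates the operator norm. Hence parts 1 and 3 contain the main theorem of [1] and its dynamical consequence (Theorems 12 and 13 in the arXiv numbering).

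For the random dynamical system we quote, as [1] does, two facts about the noise alone. The law of a trace-class fractional Brownian motion with Hurst index $H>\beta'$ is carried by $\Omega$, by Kolmogorov's criterion, and it is invariant and ergodic under $\theta$ [6]. With these facts, parts 3 and 4 give Theorem 16 of [1].

## 2. Earlier proofs and what is new

**Fractional calculus.** Maslowski and Nualart [11] and Garrido-Atienza, Lu and Schmalfuß [5] solved such equations in spaces of fractional Sobolev type. The theorem in $C^{\beta,\sim}$ is due to [1]. Its proof estimates fractional derivatives of $S(t-\cdot)G(u(\cdot))$ and of its increments in $t$. It uses fractional powers of $-A$, second differences of $S$, exponentially weighted norms and the asymptotics of Kummer's function.

**Young integration.** The simplest earlier method we know is that of Gubinelli, Lejay and Tindel [7]; see also Galeati [4, Section 7]. They first form the Young integral $z=\int G(u)\,d\omega$. They then estimate $\int S(t-r)\,dz(r)$ in fractional domains of $A$, contract on a short interval and concatenate. The method allows spatially rough coefficients, but [7] needs $x$ in a fractional domain and so does not give the theorem above.

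Less regular initial values have been treated with weighted convolutional sewing lemmas, by Hesse and Neamţu [8] for rough paths and by Addona, Lorenzi and Tessitore [2] in the Young case. One could also combine [7] with the improper Young integrals of Bellingeri, Friz and Gerencsér [3].

**This paper.** Our contribution is the proof. We keep the two-step order of [7] and reduce the problem to the inequality
$$
\Big\|\int_0^\cdot S(\cdot-r)g(r)\,d\omega(r)\Big\|_t\le C[\omega]_\gamma\sup_{0\le s\le t}(t-s)^\varepsilon\|g\|_s
$$
for some $\varepsilon>0$. We have not seen this inequality elsewhere. The factor $(t-s)^\varepsilon$ is available because a left-point Riemann sum of mesh $h$ uses $g$ only up to time $t-h$.

| Difficulty | Young and sewing methods | Here |
|---|---|---|
| Singularity at time $0$ | Regular data, an improper integral, or weighted sewing | The sum $\sum k^{-\beta}$ in Lemma 1 |
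| Convolution with $S$ | Estimates in a scale of intermediate spaces | Identity (4), estimated in $V$ alone |
| Global solution | Invariant ball, short-time contraction, concatenation | The arithmetic–geometric mean inequality |

Neither Young's theorem nor a sewing lemma is assumed, and no lemma of [1] is cited.

Several ingredients are classical. Comparing successive Riemann sums goes back to Young [14]. Defining the integral by smoothing the driver is done in Russo and Vallois [12]. Integration by parts against $S$ is a standard device, used for instance in [8], and the bound following (4) is of a kind familiar from Hölder maximal regularity [9]. Factorial-type estimates for Young equations go back to Lyons [10], and a recent abstract Picard principle with such rates is [13].

## 3. The linear estimate

Put
$$\varepsilon=\frac{\gamma-\beta}{2},\qquad \eta=\beta+\varepsilon=\gamma-\varepsilon.$$
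Constants $C$ depend only on $T,S,F,G$ and the exponents.

Analyticity is used only through the following standard fact [9, Chapter 2]. The map $S$ is $C^1$ in operator norm on $(0,T]$, with $|S(r)|\le M$ and $|S'(r)|\le M/r$ for some $M$. In particular, for $0<s<t\le T$,
$$
|S(t)-S(s)|\le M\min\Big(2,\frac{t-s}{s}\Big)\le 2M\Big(\frac{t-s}{s}\Big)^\beta.\tag{2}
$$
So $S(\cdot)x\in C^{\beta,\sim}$, with norm at most $3M|x|$.

For a nondecreasing function $m:[0,T]\to[0,\infty)$, define
$$
(Qm)(t)=\sup_{0\le s\le t}(t-s)^\varepsilon m(s).
$$
This is again nondecreasing. We write $\|g\|_\bullet$ for the function $t\mapsto\|g\|_t$, and $(S*f)(t)=\int_0^tS(t-r)f(r)\,dr$. The next two lemmas involve only ordinary integrals of continuous functions.

**Lemma 1.** *Let $\omega\in C^1([0,T];U)$ and $g\in C^{\beta,\sim}([0,T];\mathcal L(U,V))$. For $0\le s<t\le T$,*
$$
\Big|\int_s^tg(r)\dot\omega(r)\,dr\Big|\le C[\omega]_\gamma\,(Q\|g\|_\bullet)(t)\,(t-s)^\eta.
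$$

*Proof.* Let $N=(Q\|g\|_\bullet)(t)$. For $n\ge0$ put $h=2^{-n}(t-s)$ and $t_k=s+kh$. The sums
$$R_n=\sum_{0\le k<2^n}g(t_k)\big(\omega(t_{k+1})-\omega(t_k)\big)$$
converge to the integral. The sum $R_n$ uses $g$ only on $[0,t-h]$, and $\|g\|_{t-h}\le Nh^{-\varepsilon}$ by the definition of $Q$. Hence $|R_0|\le N[\omega]_\gamma(t-s)^\eta$ and
$$
|g(t_k)-g(t_{k-1})|\le 2Nh^{-\varepsilon}k^{-\beta},\qquad 1\le k<2^n.\tag{3}
$$
For $k=1$ this follows from the supremum part of the norm. For $k\ge2$ it follows from the Hölder part, since $t_{k-1}\ge kh/2$.

For $n\ge1$,
$$
R_n-R_{n-1}=\sum_{k\text{ odd}}\big(g(t_k)-g(t_{k-1})\big)\big(\omega(t_{k+1})-\omega(t_k)\big).
$$
By (3),
$$
|R_n-R_{n-1}|\le 2N[\omega]_\gamma h^\eta\sum_{k=1}^{2^n}k^{-\beta}\le\frac{2N[\omega]_\gamma}{1-\beta}\,(t-s)^\eta\,2^{-n(\beta+\eta-1)}.
$$
Since $\beta+\eta>1$, summing over $n$ proves the lemma. ∎

**Lemma 2.** *Let $f\in C([0,T];V)$ and $\tau\in[0,T]$. If $|\int_s^tf|\le N(t-s)^\eta$ for all $0\le s<t\le\tau$, then $\|S*f\|_\tau\le CN$.*

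*Proof.* Put $z(t)=\int_0^tf$ for $t\ge0$ and $z(t)=0$ for $t<0$. Then $z$ is $\eta$-Hölder on $(-\infty,\tau]$ with constant $N$.

Let $z_r(t)=z(t)-z(t-r)$. As a function of $r\in[0,T]$, it goes from $0$ to $z(t)$, with derivative $f(t-r)$ for $r<t$ and $0$ for $r>t$. Integration by parts in $r$ gives
$$
(S*f)(t)=S(T)z(t)-\int_0^TS'(r)\,z_r(t)\,dr.\tag{4}
$$
The integral converges and there is no boundary term at $r=0$, because $z_r(t)=O(r)$.

Let $0\le s<t\le\tau$. Pairing the four terms of $z_r(t)-z_r(s)$ in the two natural ways gives
$$
|z_r(t)-z_r(s)|\le 2N\min(r,t-s)^\eta\le 2Nr^\varepsilon(t-s)^\beta.
$$
Since $\int_0^T|S'(r)|r^\varepsilon\,dr\le MT^\varepsilon/\varepsilon$, identity (4) yields
$$|(S*f)(t)-(S*f)(s)|\le CN(t-s)^\beta.$$
As $(S*f)(0)=0$, the claim follows. ∎

**The integral.** For $\omega\in\Omega$ define $\omega^n\in\Omega\cap C^1$ by
$$
\omega^n(t)=n\int_0^{1/n}\big(\omega(t+r)-\omega(r)\big)\,dr,\qquad \dot\omega^n(t)=n\big(\omega(t+1/n)-\omega(t)\big).
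$$
Let $L$ be the $\beta'$-Hölder constant of $\omega$ on $[0,T+1]$. By the same pairing of four terms, the increment of $\omega^n-\omega$ over $[s,t]\subset[0,T]$ has norm at most $2L\min(t-s,1/n)^{\beta'}$. Therefore
$$
[\omega^n-\omega]_\sigma\to0\qquad\text{for }0<\sigma<\beta'.\tag{5}
$$
Lemmas 1 and 2, applied to the drivers $\omega^n-\omega^k$, show that $S*(g\dot\omega^n)$ is a Cauchy sequence in $C^{\beta,\sim}$. We define
$$
K_\omega g=\int_0^\cdot S(\cdot-r)g(r)\,d\omega(r):=\lim_{n\to\infty}S*(g\dot\omega^n).
$$
This is bilinear in $(\omega,g)$, and its value at time $t$ does not depend on $T\ge t$. Passing to the limit in the two lemmas gives the announced inequality
$$
\|K_\omega g\|_\bullet\le C[\omega]_\gamma\,Q\|g\|_\bullet.\tag{6}
$$

**The drift.** Let $f$ be continuous with $|f|\le m$, where $m$ is nondecreasing. Then $|f(r)|\le(t-r)^{-\varepsilon}(Qm)(t)$ for $r<t$. Since $1-\varepsilon>\eta$, we get $|\int_s^tf|\le C(Qm)(t)(t-s)^\eta$. Lemma 2 gives
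$$
\|S*f\|_\bullet\le C\,Qm.\tag{7}
$$

## 4. Existence, uniqueness and stability

**Lemma 3.** *Let $a,b\ge0$, and let $m_0,m_1,\dots$ be nondecreasing functions $[0,T]\to[0,\infty)$ with $m_{n+1}\le a+bQm_n$. Then, for $n\ge1$,*
$$
m_n(T)\le aE(b)+b^n(T/n)^{n\varepsilon}m_0(T),\qquad E(b):=1+\sum_{k\ge1}b^k(T/k)^{k\varepsilon}<\infty.
$$
*In particular, if one such function satisfies $m\le a+bQm$, then $m(T)\le aE(b)$.*

*Proof.* The operator $Q$ is monotone, subadditive and positively homogeneous. By induction,
$$m_n\le a\sum_{k<n}b^kQ^k1+b^nQ^nm_0.$$
Now $(Q^km)(T)$ is the supremum of $(h_1\cdots h_k)^\varepsilon\,m(T-h_1-\dots-h_k)$ over $h_i\ge0$ with $\sum h_i\le T$. By the arithmetic–geometric mean inequality, this is at most $(T/k)^{k\varepsilon}m(T)$. The series $E(b)$ converges by the root test. For the last assertion, take $m_n=m$ and let $n\to\infty$. ∎

**Proof of parts 1 and 2.** Since $G$ is Lipschitz, $\|G(u)\|_t\le C(1+\|u\|_t)$. If $\|u\|_T,\|v\|_T\le R$, write
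$$
G(u)-G(v)=B\,(u-v),\qquad B=\int_0^1DG\big(\lambda u+(1-\lambda)v\big)\,d\lambda.
$$
The hypotheses on $DG$ give $\|B\|_T\le C_R$. The product rule for increments gives $\|Bw\|_t\le\|B\|_t\|w\|_t$. Hence $\|G(u)-G(v)\|_t\le C_R\|u-v\|_t$.

Let $\Phi u=S(\cdot)x+S*F(u)+K_\omega G(u)$ be the right side of (1). By (2), (6) and (7), $\Phi$ maps $C^{\beta,\sim}$ into itself, with
$$
\|\Phi u\|_\bullet\le a+b\,Q\|u\|_\bullet,\tag{8}
$$
$$
\|\Phi u-\Phi v\|_\bullet\le b_R\,Q\|u-v\|_\bullet\qquad\text{if }\|u\|_T,\|v\|_T\le R.\tag{9}
$$
Here $a=C(1+|x|+[\omega]_\gamma)$, $b=C(1+[\omega]_\gamma)$ and $b_R=C_R(1+[\omega]_\gamma)$.

*Existence.* Let $u^0=0$ and $u^{n+1}=\Phi u^n$. By (8) and Lemma 3, $\|u^n\|_T\le R:=aE(b)$ for all $n$. By (9) and Lemma 3 with zero constant term,
$$
\|u^{n+1}-u^n\|_T\le b_R^{\,n}(T/n)^{n\varepsilon}\|u^1\|_T.
$$
The right side is summable, so $u^n$ converges in $C^{\beta,\sim}$. By (9), the limit is a fixed point of $\Phi$.

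*Uniqueness and stability.* Let $u,\tilde u\in C^{\beta,\sim}$ be any solutions with data as in part 2. By (8) and Lemma 3, their norms are bounded by some $R=R(\rho)$. With $\Phi$ the map belonging to $(x,\omega)$,
$$
u-\tilde u=S(\cdot)(x-\tilde x)+K_{\omega-\tilde\omega}G(\tilde u)+(\Phi u-\Phi\tilde u).
$$
By (2), (6) and (9),
$$
\|u-\tilde u\|_\bullet\le C|x-\tilde x|+C(1+R)[\omega-\tilde\omega]_\gamma+b_R\,Q\|u-\tilde u\|_\bullet.
$$
Lemma 3 gives the estimate in part 2. Taking equal data gives uniqueness. ∎

## 5. The dynamical system

By uniqueness, the solutions for different $T$ are consistent. So $\varphi$ is defined for all $t\ge0$, and it is continuous in $x$ by part 2.

**Cocycle property.** Let $y=u(\tau+\cdot)$. Then $\|y\|_t\le\|u\|_{\tau+t}$, because $q^\beta\le(\tau+q)^\beta$. Split the ordinary integrals $S*F(u)$ and $S*(G(u)\dot\omega^n)$ at time $\tau$, and note that $\dot\omega^n(\tau+\cdot)$ is the derivative of $(\theta_\tau\omega)^n$. Letting $n\to\infty$ gives
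$$
y=S(\cdot)u(\tau)+S*F(y)+K_{\theta_\tau\omega}G(y).\tag{10}
$$
By uniqueness, $y(t)=\varphi(t,\theta_\tau\omega,u(\tau))$.

**Compactness.** Fix $\omega$ and $t=T>0$, and let $x$ range over a bounded set. Then $\|u\|_t$ is bounded. For $0<h<t$, evaluate (10) at time $h$ with $\tau=t-h$. We have $(Qm)(h)\le h^\varepsilon m(h)$, and $[\theta_\tau\omega]_\gamma$ is bounded for $\tau\in[0,t]$. So (6) and (7) give
$$|u(t)-S(h)u(t-h)|\le c\,h^\varepsilon,$$
with $c$ independent of $x$ and $h$. If $S(h)$ is compact, the points $S(h)u(t-h)$ form a relatively compact set. As $h$ is arbitrary, the set of values $u(t)$ is totally bounded. This proves part 3.

**Measurability.** For fixed $n$,
$$[\omega^n-\tilde\omega^n]_\gamma\le 2nT^{1-\gamma}\sup_{[0,T+1]}|\omega-\tilde\omega|.$$
By part 2, the map $(t,\omega,x)\mapsto\varphi(t,\omega^n,x)$ is therefore jointly continuous. By part 2 and (5), these maps converge pointwise to $\varphi$, so $\varphi$ is Borel. If $U$ and $V$ are separable, all three factors are separable metric spaces. The Borel $\sigma$-algebra of the product is then the product $\sigma$-algebra. This proves part 4. ∎

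## 6. Agreement with the fractional integral

It remains to check that (1) is the same equation as in [1]. Sections 3–5 do not depend on this check.

Fix $t\in(0,T]$, $g\in C^{\beta,\sim}([0,T];\mathcal L(U,V))$ and any $\alpha\in(1-\beta',\beta)$. Let $Z(r)=S(t-r)g(r)$ for $0<r<t$, and $Z(r)=0$ otherwise. After cancelling signs, the definition of $\int_0^tZ\,d\omega$ in [1, 15] reads
$$I(\omega)=\int_0^tD(r)W_\omega(r)\,dr,$$
where
$$
D(r)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{Z(r)-Z(r-h)}{h^{1+\alpha}}\,dh,\qquad
W_\omega(r)=\frac{1-\alpha}{\Gamma(\alpha)}\int_0^\infty\frac{\omega((r+h)\wedge t)-\omega(r)}{h^{2-\alpha}}\,dh.
$$
The ranges $h>r$ and $h>t-r$, respectively, produce the boundary terms of the two Weyl derivatives.

**Proposition.** *For every $\omega\in\Omega$, the integral $I(\omega)$ converges absolutely and equals $(K_\omega g)(t)$.*

*Proof.* For $0<h<r<t$, estimate (2) gives
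$$
|Z(r)-Z(r-h)|\le C\|g\|_T\,h^\beta\big((r-h)^{-\beta}+(t-r)^{-\beta}\big).
$$
For the remaining $r$, the difference is bounded and vanishes outside $[0,h]\cup[t,t+h]$. Thus $\|Z-Z(\cdot-h)\|_{L^1(\mathbb R)}$ is $O(h^\beta)$ as $h\to0$. It is also at most $2\|Z\|_{L^1}$ for all $h$. Since $0<\alpha<\beta$, Tonelli's theorem shows that $D$ is defined almost everywhere and belongs to $L^1(0,\infty)$.

Choose $\sigma\in(1-\alpha,\beta')$. Directly from its definition, $\sup|W_\omega|\le C[\omega]_\sigma$. Hence $I(\omega)$ converges absolutely, and $I(\omega^n)\to I(\omega)$ by (5). It therefore suffices to prove $I(\omega)=\int_0^tZ\dot\omega$ for $\omega\in C^1$.

Let $k(r)=r^{\alpha-1}/\Gamma(\alpha)$, whose Laplace transform is $\lambda^{-\alpha}$. By Fubini's theorem, the Laplace transform of $D$ is
$$
\widehat D(\lambda)=\widehat Z(\lambda)\,\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{1-e^{-\lambda h}}{h^{1+\alpha}}\,dh=\lambda^\alpha\widehat Z(\lambda),\qquad\lambda>0.
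$$
By uniqueness of Laplace transforms, $k*D=Z$ almost everywhere.

For $\omega\in C^1$, write the increment in $W_\omega$ as an integral of $\dot\omega$ and exchange the integrations. This gives $W_\omega(r)=\int_r^tk(q-r)\dot\omega(q)\,dq$. One more application of Fubini's theorem yields
$$
I(\omega)=\int_0^t(k*D)(q)\,\dot\omega(q)\,dq=\int_0^tZ(q)\,\dot\omega(q)\,dq.\qquad∎
$$

In the setting of [1], $g=G(u)$ belongs to $C^{\beta,\sim}$ in the Hilbert–Schmidt norm. The bounds on $Z$ and $D$ then hold in that norm with the same proof. The two mild equations therefore coincide for every $u\in C^{\beta,\sim}([0,T];V)$, and the theorems of [1] follow as stated there.
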